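\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Baire category proof of the Federer-style\\
characterization of sets of finite perimeter
\footnote{{\it Keywords\,}: metric measure space, finite perimeter, Federer's characterization, fine boundary, Baire category theorem, Hardy inequality.}}
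\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e inequality, Lahti characterized the sets $E$ of finite perimeter by the condition $\mathcal H(\partial^1 I_E)<\infty$, where $\partial^1 I_E$ is the $1$-fine boundary of the measure theoretic interior of $E$. We give a short proof of this theorem, based on the Baire category theorem and an elementary Hardy inequality. The same proof yields both directions of Federer's characterization.
\end{abstract}

\section{Introduction}

By a theorem of Federer \cite[Section 4.5.11]{Fed}, the sets of finite perimeter in $\R^k$ are exactly those whose measure theoretic boundary $\partial^*E$ has finite codimension one Hausdorff measure $\mathcal H$. In a complete metric space $X$ with a doubling measure and a Poincar\'e inequality, Ambrosio \cite{A} proved that finite perimeter implies $\mathcal H(\partial^*E)<\infty$. Lahti \cite{L1} then obtained a characterization in terms of the larger set $\partial^1 I_E$. His proof builds on quasicontinuity and fine continuity theorems for $\BV$ functions, and passes through capacitary potentials and weak Cartan and Choquet properties. He later deduced Federer's characterization in $X$ \cite{L2} and sharpened it \cite{L3}; see \cite{LL} for a recent capacitary variant.

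The shortest earlier proof known to us that $\mathcal H(\partial^*E)<\infty$ implies finite perimeter is due to Eriksson-Bique \cite{EB}. It rests on a general lower bound for the Hausdorff content of limsup sets. To reach the theorem of \cite{L1} by that route, one also needs Ambrosio's theorem and a separate treatment of the fine boundary.

In this paper we derive the whole theorem from one statement, Proposition \ref{prop:main}: if a function $\phi$ vanishes near $\partial^*E$, then an integrable upper gradient of $\phi$ is also a weak upper gradient of $\phi\chi_E$, for a suitable representative of $E$. To see why, consider the closed set of points near which this fails. By Baire's theorem it has a portion along which $E$, say, has uniformly small density. This gives a Hardy inequality, which shows that the portion is removable, a contradiction. The resulting functions $\phi\chi_E$ serve both to approximate $\chi_E$ in the definition of perimeter and to test the capacity in the definition of thinness.

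The theorem reads as follows; the notation is explained in Section \ref{sec:prelis}.

\begin{theorem}[Lahti \cite{L1}]\label{thm:main}
Let $\Om\subset X$ be open and let $E\subset X$ be $\mu$-measurable. Then $P(E,\Om)<\infty$ if and only if $\mathcal H(\partial^1 I_E\cap\Om)<\infty$. When these conditions hold, $\mathcal H((\partial^1 I_E\setminus\partial^*E)\cap\Om)=0$.
\end{theorem}

We prove Proposition \ref{prop:main} in Section \ref{sec:boundary}, necessity in Section \ref{sec:necessity}, and sufficiency in Section \ref{sec:sufficiency}. Only the basic facts listed in Section \ref{sec:prelis} are assumed. In particular we need no fine potential theory, no coarea formula or boxing inequality, and no lower bound for Hausdorff content, and Ambrosio's theorem is obtained along the way.

Several ingredients have earlier sources. The passage from curves crossing the boundary to finite perimeter, by means of cutoff functions, is from Lahti and Shanmugalingam \cite[Theorem 6.5]{LaSh}. Quantitative versions of $\partial^*E$ appear in \cite{A,EB,L3}, and closed sets of uniformly small density occur in the Euclidean proof, see \cite[Section 5.11]{EvGa}. Hardy inequalities under a density condition, and their link with zero boundary values, are classical, see \cite{Haj,KKM}. The use of Baire's theorem is modeled on the classical proof that approximately continuous functions have the Darboux property, see \cite{Br}. What appears to be new is their combination in Proposition \ref{prop:main}.

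\section{Preliminaries}\label{sec:prelis}

Here we fix the setting, which is that of \cite{L1}, and list the standard facts that we use. A general reference is \cite{BB}.

Throughout, $(X,d)$ is a complete metric space with at least two points, and $\mu$ is a Borel regular outer measure such that
\[
0<\mu(2B)\le C_d\,\mu(B)<\infty
\]
for all open balls $B=B(x,r)$; we write $tB:=B(x,tr)$. Closed bounded subsets of $X$ are then compact. The letter $\Om$ denotes an open set and $E$ a $\mu$-measurable set.

The codimension one Hausdorff measure is $\mathcal H(A):=\lim_{R\to0}\mathcal H_R(A)$, where $\mathcal H_R(A)$ is the infimum of $\sum_j\mu(B_j)/r_j$ over finite or countable covers of $A$ by balls $B_j$ of radii $r_j\le R$. Borel sets are $\mathcal H$-measurable. For a finite Borel measure $\nu$ on $\Om$ and $x\in\Om$, put
\[
\Theta_\nu(x):=\limsup_{r\to0}\,r\,\frac{\nu(B(x,r))}{\mu(B(x,r))}.
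\]
If $t>0$, $W\subset\Om$ is open, and $\Theta_\nu\ge t$ on a set $A\subset W$, then
\begin{equation}\label{eq:density}
t\,\mathcal H(A)\le C_d^3\,\nu(W).
\end{equation}
Indeed, for $0<s<t$ and $R>0$ the $5$-covering theorem gives disjoint balls $B_j\subset W$ with $r_j\le R$, $s\mu(B_j)/r_j\le\nu(B_j)$ and $A\subset\bigcup_j5B_j$, so that $s\mathcal H_{5R}(A)\le C_d^3\nu(W)$.

We abbreviate
\[
\theta(x,r):=\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))}.
\]
The measure theoretic interior $I_E$ and exterior $O_E$ consist of the points where $\theta(x,r)$ tends to $1$ and to $0$, respectively, as $r\to0$. The measure theoretic boundary is $\partial^*E:=X\setminus(I_E\cup O_E)$. By Lebesgue's differentiation theorem, $I_E$ and $O_E$ agree with $E$ and $X\setminus E$ up to $\mu$-null sets.

Curves are rectifiable, defined on compact intervals, and parametrized by arc length. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in $\Om$ if
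\begin{equation}\label{eq:ug}
|u(x)-u(y)|\le\int_\gamma g\,ds
\end{equation}
for every curve $\gamma$ in $\Om$, with end points $x,y$. A family of curves is \emph{null} (of zero $1$-modulus) if some nonnegative Borel function $\rho\in L^1(X)$ has infinite integral over each of its members. Countable unions of null families are null, and so is the family of all curves having a subcurve in a given null family. If \eqref{eq:ug} holds outside a null family, $g$ is a \emph{weak upper gradient}. This is a local property. Moreover, $g+\eps\rho$ is then an upper gradient for a suitable $\rho\in L^1(X)$ and all $\eps>0$, so the two notions are interchangeable in the definitions and inequalities below.

The space $N^{1,1}(\Om)$ consists of the everywhere defined functions for which $\Vert u\Vert_{N^{1,1}(\Om)}:=\Vert u\Vert_{L^1(\Om)}+\inf_g\Vert g\Vert_{L^1(\Om)}$ is finite, the infimum being over upper gradients. If $u,v\in N^{1,1}_{\loc}(\Om)$ have weak upper gradients $g_u,g_v$, then $|u|g_v+|v|g_u$ is a weak upper gradient of $uv$ \cite[Theorem 2.15]{BB}.

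We assume the $(1,1)$-Poincar\'e inequality: there are $C_P,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le\frac{C_Pr}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\end{equation}
for all balls $B=B(x,r)$, all $u\in L^1_{\loc}(X)$ and all upper gradients $g$ of $u$, where $u_B$ is the mean of $u$ over $B$. It suffices that $u$ and $g$ be given in a neighborhood of $\overline{\lambda B}$, as one sees by setting $g=\infty$ outside $\overline{\lambda B}$. We use two textbook consequences of \eqref{eq:PI}. First, for $u\in N^{1,1}_{\loc}(\Om)$ and $\eps>0$ there is a locally Lipschitz function $w$ on $\Om$ with $\Vert u-w\Vert_{N^{1,1}(\Om)}<\eps$ \cite[Theorem 5.47]{BB}. Second, if $u\in N^{1,1}(X)$ has an upper gradient $g$ and vanishes outside a ball of radius $r<\frac14\diam X$, then
\begin{equation}\label{eq:sobolev}
\int_X|u|\,d\mu\le C_Sr\int_Xg\,d\mu,
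\end{equation}
where $C_S$ depends only on $C_d,C_P,\lambda$ \cite[Theorem 5.51]{BB}.

The \emph{perimeter} $P(E,\Om)$ is the infimum of $\liminf_i\int_\Om g_i\,d\mu$ over all sequences of locally Lipschitz functions $u_i\to\chi_E$ in $L^1_{\loc}(\Om)$ with upper gradients $g_i$ in $\Om$. By the density result above, one may equally well take $u_i\in N^{1,1}_{\loc}(\Om)$. If $P(E,\Om)<\infty$, then $P(E,\cdot)$ extends to a finite Borel measure on $\Om$ \cite[Theorem 3.4]{M}. Applying \eqref{eq:PI} to the $u_i$ in $B(x,s)$, and letting $i\to\infty$ and $s\uparrow r$, gives the relative isoperimetric inequality
\begin{equation}\label{eq:isop}
\min\{\theta(x,r),1-\theta(x,r)\}\le C_Pr\,\frac{P(E,B(x,\lambda r))}{\mu(B(x,\lambda r))}.
\end{equation}

For $A\subset D\subset X$, the capacity $\rcapa_1(A,D)$ is the infimum of $\int_Xg\,d\mu$ over the upper gradients $g$ of functions $u\in N^{1,1}(X)$ with $u\ge1$ on $A$ and $u=0$ outside $D$.

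\begin{definition}
A set $A$ is \emph{$1$-thin} at $x$ if
\[
\lim_{r\to0}\,r\,\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))}=0.
\]
A set is \emph{$1$-finely open} if its complement is $1$-thin at each point of the set. The \emph{$1$-fine boundary} $\partial^1A$ is the boundary of $A$ in the resulting topology. That is, $x\notin\partial^1A$ if and only if $x$ lies in a $1$-finely open set contained in $A$ or in $X\setminus A$.
\end{definition}

\section{The quantitative boundary}\label{sec:boundary}

In this section we bound the perimeter by the measure of a subset $\Sigma$ of $\partial^*E$. Let $\beta:=\frac13C_d^{-\lceil\log_2(6\lambda)\rceil}$, and for $n\in\N$ define
\begin{align*}
I^n&:=\{x\in X:\,\theta(x,r)\ge1-\beta\ \text{ for all }0<r\le1/n\},\\
O^n&:=\{x\in X:\,\theta(x,r)\le\beta\ \text{ for all }0<r\le1/n\}.
\end{align*}
Then $X$ is the disjoint union of
\[
I:=\bigcup_{n\in\N}I^n,\qquad O:=\bigcup_{n\in\N}O^n,\qquad\Sigma:=X\setminus(I\cup O).
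\]
Since $I_E\subset I$ and $O_E\subset O$, we have $\Sigma\subset\partial^*E$, and $\chi_I=\chi_E$ almost everywhere. Replacing $E$ by $X\setminus E$ interchanges $I^n$ and $O^n$ and preserves $\Sigma$.

\begin{lemma}\label{lem:sets}
The sets $I^n$ and $O^n$ are closed, and for every $x\in\Sigma$,
\[
\limsup_{r\to0}\min\{\theta(x,r),1-\theta(x,r)\}\ge\beta.
\]
\end{lemma}

\begin{proof}
Let $O^n\ni x_i\to x$ and $0<s<r\le1/n$. For large $i$ we have $B(x,s)\subset B(x_i,(s+r)/2)\subset B(x,r)$, whence $\mu(B(x,s)\cap E)\le\beta\mu(B(x,r))$. Letting $s\uparrow r$ shows that $x\in O^n$. By symmetry, $I^n$ is closed as well.

Suppose that the minimum is at most $\beta$ for all $r\le1/n$, and, by symmetry, that $\theta(x,1/n)\le\beta$. If $\theta(x,r)\le\beta$ and $r/2\le s\le r\le 1/n$, then $\theta(x,s)\le C_d\beta<1-\beta$, which forces $\theta(x,s)\le\beta$. By induction $x\in O^n$, so $x\notin\Sigma$.
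\end{proof}

Next we prove the Hardy inequality.

\begin{lemma}\label{lem:hardy}
Let $G\subset X$ be open, and let $B_0=B(x_0,R)$ satisfy $x_0\notin G$, $2R\le1/n$ and $2B_0\setminus G\subset O^n$. Let $u\colon G\to[0,1]$ be a Borel function that vanishes outside $I$ and has a weak upper gradient $g$ in $G$. Then, with $\delta:=\dist(\cdot,X\setminus G)$ and $C=C(C_d,C_P,\lambda)$,
\[
\int_{B_0\cap G}\frac u\delta\,d\mu\le C\int_Gg\,d\mu.
\]
\end{lemma}

\begin{proof}
For $y\in B_0\cap G$ put $r_y:=\delta(y)/(2\lambda)$ and $B_y:=B(y,r_y)$. As $\delta(y)<R$, a point $z\in X\setminus G$ nearest to $y$ lies in $2B_0$, and so in $O^n$. Since $B_y\subset B(z,2\delta(y))\subset6\lambda B_y$, we get
\[
\mu(B_y\cap E)\le\beta\mu(B(z,2\delta(y)))\le\beta\mu(6\lambda B_y)\le\tfrac12\mu(B_y).
\]
Thus $u$ vanishes on at least half of $B_y$. Also $\delta\ge r_y$ in $B_y$, so \eqref{eq:PI} gives
\begin{equation}\label{eq:whitney}
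\int_{B_y}\frac u\delta\,d\mu\le\frac1{r_y}\int_{B_y}u\,d\mu\le\frac2{r_y}\int_{B_y}|u-u_{B_y}|\,d\mu\le2C_P\int_{\lambda B_y}g\,d\mu.
\end{equation}
By the $5$-covering theorem, $B_0\cap G$ is covered by countably many balls $B_{y_i}$ such that the balls $\frac15B_{y_i}$ are disjoint. If $w\in\lambda B_{y_i}$, then $\frac23\delta(w)\le\delta(y_i)\le2\delta(w)$, so $\frac15B_{y_i}$ lies in $B(w,2\delta(w))$ and has radius at least $\delta(w)/(15\lambda)$. By doubling, the balls $\lambda B_{y_i}\subset G$ therefore have bounded overlap, and it remains to sum \eqref{eq:whitney} over $i$.
\end{proof}

The following is the key step of the paper.

\begin{proposition}\label{prop:main}
Let $\phi\colon X\to[0,1]$ be a Borel function with an upper gradient $g\in L^1(X)$, and suppose that $\phi=0$ in an open set $U\supset\Sigma\cap\Om$. Then $g$ is a weak upper gradient of $u:=\phi\chi_I$ in $\Om$.
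\end{proposition}

\begin{proof}
A curve in $\Om\cap\{\phi>0\}$ avoids $\Sigma$. Call such a curve \emph{crossing} if it meets both $I$ and $O$. Call an open set $W\subset\Om$ \emph{good} if the crossing curves in $W$ form a null family.

If $W$ is good, then $g$ is a weak upper gradient of $u$ in $W$. Indeed, let $\gamma$ be a curve in $W$ from $x$ to $y$ that is not crossing. If $\gamma$ lies in $I$ or in $O$, then \eqref{eq:ug} is clear. Otherwise $\gamma$ passes through a zero of $\phi$, and then $|u(x)-u(y)|\le\phi(x)+\phi(y)\le\int_\gamma g\,ds$. So it suffices to prove that $\Om$ is good.

Let $G$ be the union of all good sets. It is the union of countably many of them, say $W_i$. By subdivision, every crossing curve in $G$ has a crossing subcurve in some $W_i$. Hence $G$ is good. Suppose that $F:=\Om\setminus G$ is nonempty.

The set $U\cap\Om$ contains no crossing curves, so it is good, and thus $F\cap\Sigma=\emptyset$. The locally compact space $F$ is therefore covered by the closed sets $I^n$ and $O^n$. By Baire's theorem, one of them contains a nonempty relatively open subset of $F$. Goodness is unchanged when $E$ is replaced by $X\setminus E$, so we can assume that this is $O^n$. Choose $B_0=B(x_0,R)$ with
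\[
x_0\in F,\qquad 2R\le1/n,\qquad 2B_0\subset\Om,\qquad 2B_0\cap F\subset O^n.
\]
Since $G$ is good, Lemma \ref{lem:hardy} applies to $u$, and so
\[
\rho:=g+\frac u\delta\,\chi_{B_0\cap G}\in L^1(X).
\]

We claim that $\int_\gamma\rho\,ds=\infty$ for every crossing curve $\gamma$ in $B_0$ that has no crossing subcurve in $G$. We can assume that $\int_\gamma g\,ds<\infty$. Then $\phi\circ\gamma$ is continuous, and so $\phi\circ\gamma\ge c>0$. Pick $t_1$ with $\gamma(t_1)\in I$. As $B_0\cap F\subset O$, we have $\gamma(t_1)\in G$. Let $J$ be the component of $\gamma^{-1}(G)$ containing $t_1$. No subcurve in $G$ is crossing, so $\gamma(J)\subset I$. But $\gamma$ also meets $O$, so $J$ has an end point $t_0$ with $\gamma(t_0)\notin G$. For $t\in J$ we now have $u(\gamma(t))\ge c$ and $\delta(\gamma(t))\le|t-t_0|$. Thus
\[
\int_\gamma\rho\,ds\ge\int_J\frac{c\,dt}{|t-t_0|}=\infty,
\]
as claimed.

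The curves that do have a crossing subcurve in $G$ form a null family, since $G$ is good. Hence $B_0$ is good, and so $x_0\in G$. This contradiction shows that $G=\Om$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $S\supset\Sigma\cap\Om$ with $\mathcal H(S)<\infty$, and let $\eps>0$. Then there is a Borel function $u\colon X\to[0,1]$ that vanishes on $S\cup(X\setminus I)$ and has a weak upper gradient $g$ in $\Om$, such that
\[
\int_X|u-\chi_E|\,d\mu\le\eps\qquad\text{and}\qquad\int_Xg\,d\mu\le C_d\mathcal H(S)+\eps.
\]
In particular, for every open set $\Om$,
\begin{equation}\label{eq:perimeter}
P(E,\Om)\le C_d\,\mathcal H(\Sigma\cap\Om).
\end{equation}
\end{corollary}

\begin{proof}
Given $\eta>0$, cover $S$ by balls $B_j$ of radii $r_j\le\eta$ with $\sum_j\mu(B_j)/r_j\le\mathcal H(S)+\eta$. The function $\phi_j:=\min\{1,\dist(\cdot,B_j)/r_j\}$ is $1/r_j$-Lipschitz and equals $1$ outside $2B_j$, so it has the upper gradient $\chi_{2B_j}/r_j$. Hence $\phi:=\inf_j\phi_j$ (with $\phi:=1$ for the empty cover) has the upper gradient $g:=\sum_j\chi_{2B_j}/r_j$, and it vanishes in the open set $\bigcup_jB_j\supset S$. With $u:=\phi\chi_I$ we have
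\[
\int_Xg\,d\mu\le C_d(\mathcal H(S)+\eta),\qquad\int_X|u-\chi_E|\,d\mu\le\sum_j\mu(2B_j)\le\eta\int_Xg\,d\mu.
\]
By Proposition \ref{prop:main}, $u$ has the required properties when $\eta$ is small. If the right-hand side of \eqref{eq:perimeter} is finite, take $S=\Sigma\cap\Om$. Then $u\in N^{1,1}_{\loc}(\Om)$, and \eqref{eq:perimeter} follows by letting $\eps\to0$.
\end{proof}

\section{Necessity of $\mathcal H(\partial^1I_E)<\infty$}\label{sec:necessity}

In this section we use the functions of Corollary \ref{cor:approx} to show that $I\cap\Om$ and $O\cap\Om$ become $1$-finely open after the removal of an $\mathcal H$-null set.

\begin{theorem}\label{thm:necessity}
If $P(E,\Om)<\infty$, then
\[
\mathcal H(\Sigma\cap\Om)<\infty\qquad\text{and}\qquad\mathcal H((\partial^1I_E\setminus\Sigma)\cap\Om)=0.
\]
Consequently $\mathcal H(\partial^1I_E\cap\Om)<\infty$ and $\mathcal H((\partial^1I_E\setminus\partial^*E)\cap\Om)=0$.
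\end{theorem}

\begin{proof}
By Lemma \ref{lem:sets} and \eqref{eq:isop}, we have $\Theta_{P(E,\cdot)}\ge\beta/C_P$ on $\Sigma\cap\Om$. So \eqref{eq:density} gives
\begin{equation}\label{eq:lower}
\mathcal H(\Sigma\cap\Om)\le\beta^{-1}C_PC_d^3\,P(E,\Om)<\infty.
\end{equation}
Since $\Sigma$ is a Borel set, $\nu(A):=\mathcal H(A\cap\Sigma)$ defines a finite Borel measure on $\Om$. Let
\[
N:=\{x\in\Om\setminus\Sigma:\,\Theta_\nu(x)>0\}.
\]
By outer regularity, $\Om\setminus\Sigma$ lies in open sets of arbitrarily small $\nu$-measure. Applying \eqref{eq:density} to the sets $N\cap\{\Theta_\nu\ge1/k\}$, $k\in\N$, we find that $\mathcal H(N)=0$.

We show that $V:=(I\cap\Om)\setminus N$ is a $1$-finely open subset of $I_E$. Fix $x\in V$, so that $\Theta_\nu(x)=0$. By \eqref{eq:perimeter} we have $P(E,B(x,r))\le C_d\nu(B(x,r))$ for small $r$, and so the left-hand side of \eqref{eq:isop} tends to zero as $r\to0$. Since $x\in I$, this means that $\theta(x,r)\to1$, that is, $x\in I_E$.

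Now let $B=B(x,r)$ with $3B\subset\Om$. Take $u$ and $g$ from Corollary \ref{cor:approx}, applied in the open set $3B$ with $S:=(\Sigma\cap3B)\cup N$. Note that $\mathcal H(S)=\nu(3B)$ and that $u=0$ on $B\setminus V$. The function
\[
(1-u)\max\{0,1-\dist(\cdot,B)/r\}
\]
equals $1$ on $B\setminus V$ and $0$ outside $2B$. By the product rule it has the weak upper gradient $g+(1-u)\chi_{2B}/r$ in $3B$, and hence in $X$. Letting $\eps\to0$, we obtain
\[
r\,\frac{\rcapa_1(B\setminus V,2B)}{\mu(B)}\le C_d\,r\,\frac{\nu(3B)}{\mu(B)}+\frac{\mu(2B\setminus E)}{\mu(B)}.
\]
As $r\to0$, both terms on the right tend to zero by doubling, because $\Theta_\nu(x)=0$ and $x\in I_E$. Thus $V$ is $1$-finely open.

The same argument for $X\setminus E$ shows that $(O\cap\Om)\setminus N$ is a $1$-finely open subset of $O_E\subset X\setminus I_E$. Neither of these two sets meets $\partial^1I_E$, and so $\partial^1I_E\cap\Om\subset\Sigma\cup N$. The last assertions follow since $\Sigma\subset\partial^*E$.
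\end{proof}

\section{Sufficiency of $\mathcal H(\partial^1I_E)<\infty$}\label{sec:sufficiency}

In view of \eqref{eq:perimeter}, it only remains to check the easy inclusion $\partial^*E\subset\partial^1I_E$. We do this as in \cite[Lemma 3.1]{L1}.

\begin{theorem}\label{thm:sufficiency}
We have $\Sigma\subset\partial^*E\subset\partial^1I_E$, and
\[
P(E,\Om)\le C_d\,\mathcal H(\partial^1I_E\cap\Om).
\]
\end{theorem}

\begin{proof}
If $x\notin\partial^1I_E$, then one of the sets $I_E$ and $X\setminus I_E$ is $1$-thin at $x$; call it $A$. By \eqref{eq:sobolev}, for small $r$ we have
\[
\mu(A\cap B(x,r))\le2C_Sr\rcapa_1(A\cap B(x,r),B(x,2r)),
\]
so $A$ has density zero at $x$. Since $I_E$ agrees with $E$ up to a $\mu$-null set, $x\notin\partial^*E$. This proves the inclusions, and the estimate follows from \eqref{eq:perimeter}.
\end{proof}

Theorems \ref{thm:necessity} and \ref{thm:sufficiency} together prove Theorem \ref{thm:main}.

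\begin{remark}
Combining the two theorems with \eqref{eq:perimeter} and \eqref{eq:lower}, we have for every $E$ and $\Om$
\[
\frac{\beta}{C_PC_d^3}\,\mathcal H(\partial^1I_E\cap\Om)\le P(E,\Om)\le C_d\,\mathcal H(\Sigma\cap\Om).
\]
Since $\partial^*E$ lies between $\Sigma$ and $\partial^1I_E$, this contains both directions of Federer's characterization in $X$ \cite{A,L2}. It does not contain the sharper result of \cite{L3}, where the boundary is defined by lower densities.
\end{remark}

\end{document}
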